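\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\s}{\sigma}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\sc\Large Thermodynamical Limit for Correlated Gaussian Energies
from the Concavity of the Logarithm}\\[2mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
Consider $2^N$ centered unit Gaussian variables $E_\s(N)$ with covariance
$c_N(\s,\tau)$, and the Hamiltonian $-\sqrt N E_\s(N)$. Contucci,
Degli Esposti, Giardin\`a and Graffi proved that the quenched free energy
density converges when
\[
Nc_N(\s,\tau)\le N_1c_{N_1}(\pi_1\s,\pi_1\tau)+N_2c_{N_2}(\pi_2\s,\pi_2\tau)
\]
for all large $N=N_1+N_2$, where $\pi_1,\pi_2$ restrict a configuration to
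two complementary blocks of spins. We give a short, self-contained proof in
which nothing is differentiated or integrated by parts. The required Gaussian
comparison is deduced from the two-point concavity inequality for the logarithm.
\end{abstract}

\section{Introduction, Definitions and Results}

Guerra and Toninelli \cite{GT} obtained the thermodynamical limit of the
Sherrington--Kirkpatrick (SK) model by comparing a system with two independent
subsystems. Contucci, Degli Esposti, Giardin\`a and Graffi \cite{CDGG} extended
the result to all Gaussian models with a subadditive covariance. The difficulty
lies entirely in the comparison, which is an inequality of the type of Slepian
\cite{S} and Kahane \cite{K}. Its shortest proofs known to us (see
\cite{Ch,BG}) differentiate an average along a path of Gaussian families,
integrate by parts in many variables, and compute the Hessian of $\log Z$.

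Here these three operations are replaced by one observation. If two energy
levels receive the same noise instead of two independent copies of it, the
average of $\log Z$ cannot increase, because $\log$ is concave. Sharing a noise
in this way raises one covariance and leaves the others unchanged. An
arbitrarily small noise, used many times, then gives the whole comparison.

The rest of this section fixes the notation and states the theorem. Section 2
contains the proof, followed by remarks on its relation to earlier work.
Section 3 recalls the main models covered.

\begin{definition}
For $N\ge1$ put $\Sigma_N=\{-1,1\}^N$. A model is given by a centered Gaussian
family $\{E_\s(N)\}_{\s\in\Sigma_N}$ for each $N$, possibly degenerate, with
\[
c_N(\s,\tau):=\Av\big(E_\s(N)E_\tau(N)\big),\qquad c_N(\s,\s)=1,
\]
where $\Av$ is the expectation. At inverse temperature $\beta$ we set
\[
Z_N:=\sum_{\s\in\Sigma_N}e^{\beta\sqrt N E_\s(N)},\qquad
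\alpha_N:=\frac1N\Av\log Z_N ,
\]
so that $-\alpha_N/\beta$ is the quenched free energy density.
\end{definition}

\begin{definition}
A decomposition $N=N_1+N_2$, with $N_1,N_2\ge1$, comes with a splitting of the
$N$ coordinates into two blocks of these sizes. We write
$\pi_k\s\in\Sigma_{N_k}$ for the restriction of $\s$ to block $k$.
\end{definition}

\begin{theorem}[\cite{CDGG}]\label{main}
Suppose that, for some integer $\tilde N\ge1$,
\begin{equation}\label{hyp}
c_N(\s,\tau)\le\frac{N_1}{N}\,c_{N_1}(\pi_1\s,\pi_1\tau)
+\frac{N_2}{N}\,c_{N_2}(\pi_2\s,\pi_2\tau)
\end{equation}
whenever $N=N_1+N_2\ge\tilde N$ and $\s,\tau\in\Sigma_N$. Then, for every $\beta$,
\[
\lim_{N\to\infty}\alpha_N=\sup_{N\ge1}\alpha_N<\infty .
\]
\end{theorem}

\begin{remark}
{\rm One splitting of the coordinates for each pair $(N_1,N_2)$ is enough. The
supremum includes the sizes below $\tilde N$.}
\end{remark}

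\section{Proof}

We use the following basic facts. The covariance matrices of centered Gaussian
families are exactly the symmetric positive semidefinite matrices, the
covariance determines the law, and covariances add when independent families
are added.

\begin{definition}
For a covariance matrix $C$ on a finite index set, let
\[
\Phi(C):=\Av\log\sum_\s e^{X_\s},
\]
where $X$ is a centered Gaussian family with covariance $C$.
\end{definition}
Shifting each $x_\s$ by $u_\s$ changes $\log\sum_\s e^{x_\s}$ by at most
$\max_\s|u_\s|$. Hence $\Phi$ is finite. Comparing $X$ with $X+U/\sqrt n$, where
$U$ is an independent centered Gaussian family with any fixed covariance
$\Delta$, we also get
\begin{equation}\label{cont}
|\Phi(C+\Delta/n)-\Phi(C)|\le n^{-1/2}\Av\max_\s|U_\s|\longrightarrow0
\qquad(n\to\infty).
\end{equation}

\begin{lemma}[Sharing]\label{share}
Let $D$ be a symmetric matrix with nonnegative entries and zero diagonal, and
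let $\Delta$ be the diagonal matrix of its row sums. For every covariance
matrix $C$, the matrix $C+\Delta+D$ is a covariance matrix and
\[
\Phi(C+\Delta+D)\le\Phi(C+\Delta).
\]
\end{lemma}

\noindent{\bf Proof.}
Take $X$ with covariance $C$ and, for each ordered pair $\s\ne\tau$, a centered
Gaussian variable $g_{\s\tau}$ of variance $D(\s,\tau)$, all independent. The
family
\[
W_\s=X_\s+\sum_{\tau\ne\s}g_{\s\tau}
\]
has covariance $C+\Delta$. Go through the unordered pairs $\{\s,\tau\}$ one at a
time, replacing $g_{\tau\s}$ by $g_{\s\tau}$ in $W_\tau$. Each replacement adds
$D(\s,\tau)$ to the covariance of $W_\s$ and $W_\tau$, and changes no other
covariance or variance. The final family therefore has covariance $C+\Delta+D$.

Consider one replacement, and write $g=g_{\s\tau}$, $g'=g_{\tau\s}$. It turns
the sum $\sum_\xi e^{W_\xi}$ from $r+ae^{g}+be^{g'}$ into $r+(a+b)e^{g}$, where
$r\ge0$ and $a,b>0$ depend only on the variables other than $g,g'$. By concavity,
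\begin{equation}\label{conc}
\begin{split}
\log\big(r+ae^{g}+be^{g'}\big)\ \ge\ &\frac{a}{a+b}\log\big(r+(a+b)e^{g}\big)\\
&+\frac{b}{a+b}\log\big(r+(a+b)e^{g'}\big).
\end{split}
\end{equation}
Given $r,a,b$, the two logarithms on the right have the same average, since $g$
and $g'$ have the same law. So no replacement increases
$\Av\log\sum_\xi e^{W_\xi}$.\done

\begin{lemma}[Monotonicity]\label{mono}
If two covariance matrices $A,B$ have the same diagonal and
$A(\s,\tau)\le B(\s,\tau)$ for all $\s,\tau$, then $\Phi(B)\le\Phi(A)$.
\end{lemma}

\noindent{\bf Proof.}
Let $D=B-A$, and let $\Delta$ be the diagonal matrix of its row sums. For
$0\le k\le n$ the matrix $C_k=(1-\frac kn)A+\frac knB$ is a covariance matrix.
Lemma \ref{share}, applied to $C_k$ and $D/n$, reads
\begin{equation}\label{step}
\Phi(C_{k+1}+\Delta/n)\le\Phi(C_k+\Delta/n),\qquad 0\le k<n .
\end{equation}
Thus $\Phi(B+\Delta/n)\le\Phi(A+\Delta/n)$. Let $n\to\infty$ and use
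(\ref{cont}).\done

\noindent{\bf Proof of THEOREM \ref{main}.}
Let $N=N_1+N_2\ge\tilde N$. Take independent families $E^{(1)},E^{(2)}$
distributed as $E(N_1),E(N_2)$, and let $A$ and $B$ be the covariance matrices of
\[
X_\s=\beta\sqrt N E_\s(N)\qquad\text{and}\qquad
Y_\s=\beta\sqrt{N_1}\,E^{(1)}_{\pi_1\s}+\beta\sqrt{N_2}\,E^{(2)}_{\pi_2\s}.
\]
All diagonal entries of $A$ and $B$ equal $\beta^2N$, and (\ref{hyp}) gives
$A\le B$ entrywise. The sum $\sum_\s e^{Y_\s}$ is the product of the partition
functions of the two blocks. Lemma \ref{mono} therefore yields
\begin{equation}\label{super}
N\alpha_N=\Phi(A)\ge\Phi(B)=N_1\alpha_{N_1}+N_2\alpha_{N_2}.
\end{equation}

We conclude with Fekete's argument. Fix $m\ge1$ and write $N\ge\tilde N$ as
$jm+s$, with $j\ge0$ and $\tilde N\le s<\tilde N+m$. Splitting off $j$ blocks of
size $m$, one after the other, we get from (\ref{super})
\[
N\alpha_N\ge jm\,\alpha_m+s\,\alpha_s .
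\]
As $N\to\infty$, $s$ stays in a finite set and $jm/N\to1$. Hence
$\liminf_N\alpha_N\ge\alpha_m$ for every $m$, and so
$\alpha_N\to\sup_m\alpha_m$. The supremum is finite, again by concavity:
$\alpha_N\le\frac1N\log\Av Z_N=\log2+\beta^2/2$.\done

\begin{remark}
{\rm The passage from Lemma \ref{mono} to the theorem is that of
\cite{GT,CDGG}. The statement of Lemma \ref{mono} is a known special case of
Kahane's inequality \cite{K}, and the matrices $C_k$ lie on the usual
interpolation segment. The contribution of this note is the proof of that lemma
through Lemma \ref{share}. Unlike the differential method, it gives no formula
for $\Phi(A)-\Phi(B)$. The theorem needs only the sign.}
\end{remark}

\begin{remark}
{\rm The closest earlier ideas come from the theory of dependence orders. The
averaged form of (\ref{conc}) is an easy instance of the rearrangement
inequality of Lorentz and Tchen \cite{L,T}, and the comparison of common with
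individual noises is a standard theme there; see \cite{FP,KP}. Block and
Sampson \cite{BS} and M\"uller and Scarsini \cite{MS} order Gaussian vectors by
changing one covariance at a time, with a limit to reach singular matrices.
That route goes through conditional Gaussian laws and the two-dimensional case
of Slepian's inequality. Adding the noise $\Delta$ makes both unnecessary,
since the two variables to be compared are then either independent or equal.
The way this noise is removed, by reusing it in $n$ steps and letting
$n\to\infty$, is the device behind R{\aa}dstr\"om's cancellation law for convex
sets \cite{R}. None of these results is used above.}
\end{remark}

\begin{remark}
{\rm The same proof gives the stronger comparison of \cite{Ch,BG}, where the
variances need not agree. Put
$\rho_C(\s,\tau)=C(\s,\s)+C(\tau,\tau)-2C(\s,\tau)$ and assume only
$\rho_B\le\rho_A$ entrywise. For a fixed index $\s_0$ we have
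$\Phi(C)=\Av\log\sum_\s e^{X_\s-X_{\s_0}}$, so $\Phi(C)$ depends only on
$\rho_C$. Take $D=(\rho_A-\rho_B)/2$. Then $C_k+D/n$ and $C_{k+1}$ have the same
$\rho$, so (\ref{step}) still follows from Lemma \ref{share}, and
$\Phi(B)\le\Phi(A)$.}
\end{remark}

\section{Examples}

The following models are those considered in \cite{CDGG}. We recall briefly why
they satisfy (\ref{hyp}).

\subsection{The SK and even $p$-spin models}
Let $E_\s(N)=N^{-p/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}\s_{i_1}\cdots\s_{i_p}$
with independent standard Gaussian couplings; $p=2$ is the SK model. Then
$c_N=q_N^p$, where $q_N(\s,\tau)=N^{-1}\sum_i\s_i\tau_i$. The overlap $q_N$ is
the mean of the two block overlaps with weights $N_1/N$ and $N_2/N$. For even
$p$ the map $x\mapsto x^p$ is convex, and (\ref{hyp}) follows.

\subsection{The REM}
In Derrida's random energy model \cite{D}, $c_N(\s,\tau)=\delta_{\s\tau}$. Both
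sides of (\ref{hyp}) equal $1$ when $\s=\tau$. Otherwise the left side vanishes
and the right side is nonnegative.

\subsection{The GREM}
We take the model of Derrida and Gardner \cite{DG} with fixed proportions.
Choose positive integers $\kappa_1,\dots,\kappa_L$ with sum $M$, and weights
$v_1,\dots,v_L\ge0$ with sum $1$. For $N=mM$, divide $\s$ into groups
$\s^1,\dots,\s^L$ of $m\kappa_1,\dots,m\kappa_L$ spins, and set
\[
c_N(\s,\tau)=\sum_{i=1}^L v_i\,{\bf 1}\{\s^1=\tau^1,\dots,\s^i=\tau^i\}.
\]
For $m=m_1+m_2$, split every group in the ratio $m_1:m_2$. If $\s$ and $\tau$
agree on the first $i$ groups, so do their restrictions to either block. Thus
(\ref{hyp}) holds term by term. The proof of Section 2, run over the multiples
of $M$, gives the limit along these sizes.

\end{document}
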